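\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\begin{document}

\title{A Short Proof that Stable Triples Exist under Symmetric Binary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Stable Triples under Symmetric Binary Preferences}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
In the three-dimensional stable roommates problem, agents are to be grouped
into triples so that no three of them would all gain by forming a triple of
their own. McKay and Manlove proved that if preferences are additively
separable, binary and symmetric, then a stable matching exists and can be found
in cubic time, and that it can be chosen so that every matched agent has
positive utility. Their proof rests on a repair procedure with six stopping
conditions and seven interdependent cases. We give a short, self-contained
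proof of the whole theorem. It uses a single loop, in which each step changes
at most one existing triple, together with one invariant and a counting
argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Gale and Shapley \cite{GS62} asked in 1962 whether a set of agents can be split
into pairs so that no two agents would rather be together than with their
partners. This is the Stable Roommates problem. Some instances have no
solution, and in 1985 Irving \cite{Irv85} showed how to recognise and solve the
solvable ones in polynomial time.

Rooms for three are harder to fill. In 1991, Ng and Hirschberg \cite{NH91}
proved that deciding whether a stable partition into triples exists is
NP-complete when each agent ranks the pairs of other agents. In 2007, Huang
\cite{Hua07} extended this to consistent preferences.

In 2021, McKay and Manlove \cite{MM21} (see also McKay's thesis \cite{McK23})
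studied \emph{additively separable} preferences, under which an agent values a
triple at the sum of its valuations of the other two members. They found that
the decision problem is NP-complete even for valuations in $\{0,1\}$. Their
main positive result, and the subject of this paper, concerns valuations that
are also symmetric: a stable matching then always exists and can be computed in
$O(|N|^3)$ time, where $N$ is the set of agents \cite[Theorem~2]{MM21}. The
matching is a \emph{$P$-matching}, that is, no matched agent has utility zero.
This theorem underlies their approximation algorithm for utilitarian welfare,
and McKay, Cseh and Manlove \cite{MCM22} later applied it to justified
envy-freeness.

The proof in \cite{MM21} removes triangles and then inserts the remaining
agents one at a time. After an insertion, a subroutine called \texttt{repair}
traces a path through many triples until one of six conditions is met, and then
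rebuilds the matching in one of seven ways. To verify stability, one has to
argue from the conditions that failed earlier along the path. We know of no
proof of the theorem by another method.

The closest later result is due to Levinger, Hazon, Simola and Azaria
\cite{LHSA24}, who proved that a core stable partition exists, and can be found
in polynomial time, when coalitions have \emph{at most} three members. With
pairs permitted there is a short argument, which as we recall is essentially
theirs: once triangles are set aside, forming a blocking coalition increases
the number of friendships inside coalitions. That argument depends on keeping
the pairs, and they cannot simply be dissolved afterwards. For example, let the
friendships form a path $e,d,b,x,y$ with one further agent $z$ attached to $b$.
The partition $\{b,d,e\},\{x,y\},\{z\}$ is core stable, but $\{x,b,z\}$ blocks
as soon as $\{x,y\}$ is dissolved. For larger coalitions of prescribed size,
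approximate versions of the core have been studied by Li et al.\ \cite{LMNS23}
and by Shah and Viswanathan \cite{SV26}.

\subsubsection{Our contribution.}
We give a short proof of the theorem of McKay and Manlove, including the
$P$-matching property and the running time (Theorem~\ref{thm:main}). No
external result is used.

Several ingredients come from \cite{MM21}: $P$-matchings, the removal of
triangles, the treatment of agents one at a time, and the exchanges themselves.
In particular, our Case~3 is the first example in their Section~4.2, and
repeating our Case~4 shifts triples along a path as \texttt{repair} does. What
is new is an invariant that survives each \emph{single} exchange, and a count
that stops the exchanges from cycling. An exchange can therefore be carried out
at once and then forgotten. No path is recorded, no cases are needed for a path
that runs into itself, and stability is checked only once, at the end.

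Section~\ref{sec:model} fixes the definitions, and Section~\ref{sec:symmetric}
contains the proof.

\section{Preliminary definitions}
\label{sec:model}

Following \cite{MM21}, we call the problem 3D-SR-SAS-BIN. An instance $(N,V)$
consists of a set $N$ of $n$ agents and a collection $V$ of valuations, with
$\mathit{val}_a(b)=\mathit{val}_b(a)\in\{0,1\}$ for all distinct $a,b\in N$. We
identify the instance with the simple graph on $N$ in which $a$ and $b$ are
adjacent exactly when $\mathit{val}_a(b)=1$.

A \emph{triple} is a set of three agents, and the \emph{utility} of an agent in
a triple is the number of its neighbours in that triple. A \emph{matching} $M$
is a set of disjoint triples. The utility of an agent in $M$ is its utility in
its own triple, or zero if it is \emph{unmatched}, meaning that it lies in no
triple of $M$. A triple \emph{blocks} $M$ if each of its members has strictly
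greater utility in that triple than in $M$, and $M$ is \emph{stable} if no
triple blocks it. Since utilities are at most two, an agent with utility two in
$M$ lies in no blocking triple. Finally, $M$ is a \emph{$P$-matching} if every
matched agent has positive utility.

\section{Symmetric binary preferences}
\label{sec:symmetric}

In Sections~\ref{sec:prelims} and~\ref{sec:trianglefree} the graph is assumed
to be triangle-free. We lift this assumption in Section~\ref{sec:arbitrary}.

\subsection{Preliminaries}
\label{sec:prelims}

In a triangle-free graph, a triple gives positive utility to all three members
exactly when it induces a path. We write $abc$ for the path with \emph{ends}
$a,c$ and middle agent $b$. A $P$-matching $M$ is thus a set of disjoint paths
of this form. We call their middle agents the \emph{centres} of $M$. Every
other agent, matched or not, is a \emph{non-centre}.

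\begin{lemma}
\label{lem:criterion}
A $P$-matching $M$ in a triangle-free instance is stable if every non-centre
has at most one unmatched neighbour.
\end{lemma}
\begin{proof}
A blocking triple gives positive utility to all its members, so it is a path
$abc$. It gives utility one to $a$ and $c$, so they have utility zero in $M$
and are unmatched. By hypothesis $b$ is then a centre. So $b$ already has
utility two, a contradiction. \qed
\end{proof}

\subsection{Constructing a stable $P$-matching in a triangle-free instance}
\label{sec:trianglefree}

Algorithm~\texttt{settle} (Algorithm~\ref{alg:settle}) maintains a $P$-matching
$M$ and a set $U$ of unmatched agents, subject to the invariant
\begin{equation}
\label{eq:inv}
\text{every non-centre has at most one neighbour in $U$.} \tag{$*$}
\end{equation}
An unmatched agent outside $U$ is \emph{waiting}. When nobody is waiting,
\eqref{eq:inv} is the hypothesis of Lemma~\ref{lem:criterion}. Each iteration
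takes a waiting agent $v$ and adds it to $U$ if \eqref{eq:inv} allows this.
Otherwise some non-centre $b$ stands in the way, and $b$ becomes the centre of
a path containing $v$.

\begin{algorithm}[t]
\caption{Algorithm \texttt{settle}}
\label{alg:settle}
\textbf{Input:} a triangle-free instance of 3D-SR-SAS-BIN\\
\textbf{Output:} a stable $P$-matching $M$
\smallskip
\begin{algorithmic}
\State $M\gets\varnothing$; \ $U\gets\varnothing$
\While{some agent $v$ is waiting}
  \If{no non-centre is adjacent to both $v$ and an agent of $U$}
    \State add $v$ to $U$ \Comment{Case 1}
  \Else
    \State choose a non-centre $b$ and an agent $z\in U$ with $b$ adjacent to $v$ and $z$
    \If{$b$ is unmatched}
      \State add $vbz$ to $M$; \ $U\gets U\setminus\{b,z\}$ \Comment{Case 2}
    \Else
      \State let $bde$ be the path of $M$ that has $b$ as an end
      \If{$d$ has a neighbour $z'\in U$}
        \State replace $bde$ by $vbz$ and $z'de$; \ $U\gets U\setminus\{z,z'\}$ \Comment{Case 3}
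      \Else
        \State replace $bde$ by $vbd$ \Comment{Case 4}
      \EndIf
    \EndIf
  \EndIf
\EndWhile
\State \Return $M$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:invariant}
Throughout Algorithm~\texttt{settle}, $M$ is a $P$-matching, the agents of $U$
are unmatched, and \eqref{eq:inv} holds.
\end{lemma}
\begin{proof}
All three statements hold initially. Consider one iteration.

In Case~1, the only non-centres that gain a neighbour in $U$ are those adjacent
to $v$, and they had none before.

In Cases~2 and~3, we have $v\neq z,z'$ because $v\notin U$. In Case~3 we also
have $z\neq z'$, since otherwise $\{b,d,z\}$ is a triangle. So $M$ remains a
set of disjoint paths, and the newly matched agents are outside the new $U$.
Every centre remains a centre and $U$ only shrinks, so \eqref{eq:inv} is
preserved.

In Case~4, the path $vbd$ uses only the waiting agent $v$ and two agents of the
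path it replaces, and $U$ is unchanged. The only new non-centre is $d$, which
has no neighbour in $U$. \qed
\end{proof}

\begin{lemma}
\label{lem:time}
Algorithm~\texttt{settle} returns a stable $P$-matching in $O(n^3)$ time.
\end{lemma}
\begin{proof}
Cases~1--3 reduce the number of waiting agents. Case~4 leaves this number
unchanged, as $e$ takes the place of $v$. Hence Cases~1--3 occur at most $n$
times in total.

Case~4 keeps $U$ fixed and replaces the centre $d$, which has no neighbour in
$U$, by the centre $b$, which has the neighbour $z\in U$. So it \emph{increases
the number of centres that have a neighbour in $U$}, and it cannot occur more
than $n/3$ times in a row. The loop therefore ends after $O(n^2)$ iterations.
At that point $U$ is the set of all unmatched agents, so $M$ is a stable
$P$-matching by Lemmas~\ref{lem:invariant} and~\ref{lem:criterion}.

For each agent, store its status (waiting, in $U$, end or centre), its path if
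it has one, and its number of neighbours in $U$. Each of $v$, $b$, $z$ and $z'$
is then found, or shown not to exist, by one scan of the agents. At most two
agents enter or leave $U$ in an iteration, so two more scans update the
counters. Thus an iteration takes $O(n)$ time. \qed
\end{proof}

\subsection{Constructing a stable $P$-matching in an arbitrary instance}
\label{sec:arbitrary}

\begin{theorem}[McKay and Manlove \cite{MM21}]
\label{thm:main}
Every instance $(N,V)$ of 3D-SR-SAS-BIN has a stable $P$-matching, and one can
be computed in $O(|N|^3)$ time. If three divides $|N|$, then a stable matching
that matches every agent can be computed within the same bound.
\end{theorem}
\begin{proof}
Go through all triples once, in $O(n^3)$ time, selecting each triangle that is
disjoint from those already selected. Let $T$ be the set of selected triangles.
The agents outside them induce a triangle-free instance, in which
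Lemma~\ref{lem:time} gives a stable $P$-matching $M$. Then $T\cup M$ is a
$P$-matching. Agents in the triangles of $T$ have utility two, so a triple
blocking $T\cup M$ would avoid them and would block $M$ in the triangle-free
instance. Hence $T\cup M$ is stable.

If three divides $n$, group the unmatched agents into triples arbitrarily. No
utility decreases, so no blocking triple appears. \qed
\end{proof}

\begin{remark}
With adjacency lists, the same algorithm runs in $O(n(n+m))$ time on a graph
with $m$ edges. The set $T$ can be built by spending $O(n)$ time on each edge,
and Cases~1--3 cost $O(n^2)$ in total. There are at most $n$ maximal runs of
consecutive Case~4 iterations. A path created during a run survives that run,
because its centre has a neighbour in $U$, so the agents $v$ of one run are
distinct. Case~4 does not need to locate $z$, so if the waiting agents are kept
in a list it takes $O(1+\deg v)$ time. Each run therefore takes $O(n+m)$ time.
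\end{remark}

\section{Open questions}
\label{sec:conclusion}

We have reproved the existence theorem for symmetric binary preferences using
one invariant and a counting argument. The proof suggests two questions.

\begin{itemize}
\item[\textbullet] Can a stable $P$-matching in a triangle-free instance be
found in $O(n+m)$ time? Our analysis loses a factor of $n$ because the count in
Lemma~\ref{lem:time} may drop when agents leave $U$.
\item[\textbullet] McKay and Manlove conjectured that stable matchings can fail
to exist for rooms of size four or more, even with symmetric binary
preferences. Does an invariant like \eqref{eq:inv} give existence for such
rooms on natural classes of graphs, such as those of large girth?
\end{itemize}

\end{document}
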